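# Instance-Optimal Bayesian Exploration

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal recommends actions to successive groups of short-lived agents who play a game with unknown payoffs. The recommendations must be Bayesian incentive-compatible (BIC), and the principal learns only from what the agents play. Mansour, Slivkins, Syrgkanis and Wu showed that regret can be made constant in the time horizon for deterministic utilities, and logarithmic for stochastic utilities. Their constants can be exponential in the size of the instance, and they left open when this is necessary.

We determine the optimal regret up to a polynomial factor, for every finite game, every finitely supported prior and every objective of the principal. For deterministic utilities, one polynomial-time BIC policy comes within this factor of the best BIC policy at all horizons simultaneously, and the optimal regret is characterized by a static convex program. For stochastic utilities in which no single observation rules out a state, the same holds with an additional factor of $\zeta^{-2}\log T$, where $\zeta$ is the separation between distinct expected utilities. The algorithm accesses the game through a one-shot optimization oracle, so it also handles succinct games with exponentially many joint actions. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every efficient policy must lose an almost polynomial factor.

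## 1 Introduction

A platform that gives advice learns from the people who take it. A navigation service finds out how a road behaves under load only by sending drivers there, and each driver goes only if this serves her own interest. Mansour, Slivkins, Syrgkanis and Wu (2016), henceforth MSSW, formalized this problem as *Bayesian Exploration*. They showed how to try every joint action that can be tried at all, and how to play optimally afterwards.

This settles how regret grows with the time horizon. It does not say how large the regret has to be. With deterministic utilities the whole cost of learning lies in an instance-dependent constant, and the constant of MSSW may be exponential in the input length. We address the question that remains: *given a game and a prior, how small can the regret be, and can an efficient policy come close to it?*

**Motivating examples.** Two examples, each with one agent per round and two actions, show the difficulty.

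First, let action 1 pay $1/2$, except that with probability $\varepsilon$ it pays $0$. Let action 2 independently pay $1$ with probability $1/4$ and $0$ otherwise, and let the principal share the agent's utility. The policy of MSSW spends $\Omega(1/\varepsilon)$ rounds recommending action 2 with probability $O(\varepsilon)$, so its regret is $\Omega(1/\varepsilon)$. Regret polylogarithmic in $1/\varepsilon$ is possible, because early discoveries make further exploration credible.

Second, let action 1 pay $1/2$ or $1/4-\varepsilon$ with equal probability, and let action 2 pay $1/4$. The principal earns $1$ from action 1 and $0$ from action 2. Action 2 can be explored in both states. However, trying it once in the first state requires recommending it $\Omega(1/\varepsilon)$ times in the second. So any policy that explores everything has regret $\Omega(1/\varepsilon)$, whereas the optimal regret is zero.

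Thus a good policy must decide what is worth learning, in which states, and with what probability. In a game there is a further obstacle: even exploitation is constrained, and the recommendations that compensate one agent may harm another.

**Results and techniques.** We give a polynomial-time BIC policy whose regret is at most a polynomial factor times one plus the optimal regret. The factor depends on the number of incentive constraints, the bit length of the data, and a dimension of the learning problem. It has no further dependence on the number of joint actions or states. This answers, up to that factor, the question of MSSW about the optimal dependence on the instance. It also answers their question about succinct games for graphical games of bounded degree and treewidth, and for anonymous games with a bounded number of actions. The proof has three ingredients.

1. *A static description of learning.* A policy can treat the states in a set $V$ differently only after it has tried an action that tells some of them apart, and it must choose the first such action blindly. This yields one convex inequality for each $V$. We show that these inequalities are also sufficient, if the horizon is stretched by roughly the dimension. The rounding uses a greedy decision tree with optimal stopping.
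2. *Incentives on average suffice.* The rounded policy is BIC only on average over its rounds. We run it with a tiny probability and then double that probability repeatedly. Where it has already been run, the principal replays the recorded recommendations so that every round looks like the average round.
3. *Tiny errors can be cancelled exactly.* On a rare event, the principal learns everything that can be learned. It then uses this event to cancel the exponentially small errors caused by the first run and by noise.

## 2 Related Work

Incentivized exploration originates with Kremer, Mansour and Perry (2014) and Che and Hörner (2018). Mansour, Slivkins and Syrgkanis (2020) obtain optimal rates in $T$ for one agent per round, and MSSW introduce games. We take from MSSW the model, the benchmark, and the idea of computing the explorable actions by iterating a one-round linear program. The one-round constraint is that of Bayes correlated equilibrium (Bergemann and Morris, 2016).

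To our knowledge, earlier results on optimality for a given instance all concern one agent per round. Kremer et al. (2014) solve the case of two deterministic actions, and Cohen and Mansour (2019) treat several actions with special supports. Closest to our goal, Sellke and Slivkins (2023) characterize up to a polynomial the time needed to sample every arm under *independent* priors, and they leave correlated priors open. Their priors may be continuous, so our theorems do not subsume theirs. Structured problems are studied by Hu et al. (2022), Sellke (2023), Simchowitz and Slivkins (2024), and Schiffer and Sellke (2025).

Exponential growth of the exploration probability is a known idea. It is central to Sellke and Slivkins (2023) and has an analogue in Schiffer and Sellke (2025). Our version applies to an arbitrary policy in an arbitrary game and needs no strict incentives. Time-averaged incentives arise when agents are unsure of their arrival time, as in Kremer et al. (2014) and Ramalingam, Bastani and Roth (2026). Our agents know their arrival time exactly.

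Our oracle is a Bayesian variant of the deviation-adjusted welfare problem of Jiang and Leyton-Brown (2011), who build on Papadimitriou and Roughgarden (2008). We use the ellipsoid method with a rounding oracle as in Carr and Vempala (2002). Relaxations of search problems under correlated priors, without incentives, appear in Chawla et al. (2020). The matrix inversion in Section 6 is in the spirit of Crémer and McLean (1988).

## 3 Bayesian Exploration: model and results

A state $\theta$ is drawn once from a prior $\psi$ with full support on a finite set $\Theta$. In each round $n$ new agents arrive. Agent $i$ has a finite action set $\mathcal A_i$ with at least two elements, and $\mathcal A=\prod_i\mathcal A_i$. Under joint action $a$, agent $i$ has expected utility $u_i(a,\theta)\in[0,1]$, and the principal has expected reward $f(a,\theta)=u_0(a,\theta)\in[0,1]$.

The principal chooses $a$, privately recommends $a_i$ to agent $i$, and observes all $n+1$ realized utilities. The agents know the policy and the round number, but not the history.

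Utilities are *deterministic* if they equal their means. They are *stochastic* if the realized vector is drawn independently from a distribution on $[0,1]^{n+1}$ determined by the vector of means. In that case we assume *overlap*: for each $a$, these distributions are mutually absolutely continuous across states. Independent Bernoulli utilities with means in $(0,1)$ are an example. Remark 6.2 treats other noise.

**Rules and incentives.** A *rule* $x$ specifies a distribution $x(\cdot\mid\theta)$ on $\mathcal A$ for each state. The rule of a policy in round $t$ is $x_t(a\mid\theta)=\Pr[a_t=a\mid\theta]$. For an agent $i$ and distinct $b,b'\in\mathcal A_i$, put
$$g_{i,b,b'}(a,\theta)=\mathbf 1\{a_i=b\}\,\big(u_i(a,\theta)-u_i(b',a_{-i},\theta)\big).$$
These numbers form a vector $g(a,\theta)\in[-1,1]^M$, where $M=\sum_i|\mathcal A_i|(|\mathcal A_i|-1)$. Define
$$F(x)=\sum_{\theta,a}\psi(\theta)\,x(a\mid\theta)f(a,\theta),\qquad G(x)=\sum_{\theta,a}\psi(\theta)\,x(a\mid\theta)g(a,\theta).$$
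A rule is *BIC* if $G(x)\ge0$, and a policy is BIC if its rule in every round is. This is equivalent to the definition of MSSW.

Their benchmark $\mathrm{OPT}$ is the supremum of $F(x_t)$ over all BIC policies and all rounds. The regret of a BIC policy and the optimal regret are
$$\mathrm{Reg}_T(\pi)=\sum_{t\le T}\big(\mathrm{OPT}-F(x_t)\big),\qquad \mathrm{Reg}^*_T=\inf_{\pi\text{ BIC}}\mathrm{Reg}_T(\pi).$$
Every summand is nonnegative, so $\mathrm{Reg}^*_T$ is nondecreasing in $T$.

**Parameters.** All numbers $\psi(\theta)$ and $u_j(a,\theta)$ are multiples of $1/D$, for an integer $D\le2^L$. Hence $|\Theta|\le2^L$. Note also that $|\mathcal A|\le2^M$.

A *test* is a pair $(a,j)$ with $0\le j\le n$. It *splits* a set $V\subseteq\Theta$ if $u_j(a,\cdot)$ is not constant on $V$. A joint action $a$ splits $V$ if some test $(a,j)$ does. The *separation* $\zeta$ is the smallest gap between two distinct values of one test, or $1$ if there are no such values.

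The *dimension* is the maximal length of a sequence of tests in which each test splits some pair of states that no earlier test splits. It is the exact version of the eluder dimension (Russo and Van Roy, 2013). It is at most $\min(|\Theta|,(n+1)|\mathcal A|)$, and at most $d$ if the utilities are affine in a $d$-dimensional parameter. The algorithm is given an upper bound $h$ on the dimension, with $1\le h\le|\Theta|$.

**Computational model.** The prior is listed explicitly, the utilities can be evaluated, and the policy can draw uniform random numbers. We also assume an *oracle* that, given vectors $\omega_\theta\in\mathbb Q^{M+1}$, maximizes
$$\sum_\theta\big\langle\omega_\theta,\ (f(a,\theta),g(a,\theta))\big\rangle$$
over all $a\in\mathcal A$, or over those $a$ that split a given pair of states. For a game given by its payoff table, this is just enumeration. *Polynomial time* means $\mathrm{poly}(|\Theta|,M,L)$ operations and oracle calls.

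### 3.1 Statement of the main results

Let $E(\theta)$ be the set of *explorable* joint actions: those that some BIC policy recommends with positive probability in state $\theta$. For $t\ge1$, let $v_t$ be the maximum of $F(x)$ over BIC rules $x$ such that each $x(\cdot\mid\theta)$ is supported on $E(\theta)$ and the following *cut inequalities* hold:
$$\sum_{a\text{ does not split }V}\ \min_{\theta\in V}x(a\mid\theta)\ +\ t\sum_{a\text{ splits }V}\ \min_{\theta\in V}x(a\mid\theta)\ \ge\ 1\qquad\text{for all }\emptyset\ne V\subseteq\Theta.\tag{1}$$
This is a convex program over a single rule. Its value is nondecreasing in $t$. Define
$$v_\infty=\lim_{t\to\infty}v_t,\qquad \Lambda_T=\max_{1\le t\le T}\ t\,(v_\infty-v_t).$$

**Theorem 3.1.** *For deterministic utilities there is a BIC policy $\pi$, running in polynomial time per round, such that for every $T$,*
$$\Lambda_T\ \le\ \mathrm{Reg}^*_T\ \le\ \mathrm{Reg}_T(\pi)\ \le\ C\,(1+\Lambda_T),\qquad C=\mathrm{poly}(h,M,L).$$
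*In particular, $\mathrm{Reg}_T(\pi)\le C\,(1+\mathrm{Reg}^*_T)$.*

**Theorem 3.2.** *For stochastic utilities and any given $T\ge2$, there is a BIC policy $\pi$ such that*
$$\Lambda_T\ \le\ \mathrm{Reg}^*_T\ \le\ \mathrm{Reg}_T(\pi)\ \le\ C\,\zeta^{-2}\log T\cdot(1+\Lambda_T),\qquad C=\mathrm{poly}(h,M,L).$$
*Its time per round is $\mathrm{poly}(|\Theta|,M,L,1/\zeta,\log T)$. It does not need to know the noise distributions.*

The factor $C$ cannot be made polylogarithmic. We prove the following in Appendix B.

**Theorem 3.3.** *Fix $\varepsilon\in(0,1)$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized algorithm with polynomial time per round is BIC and guarantees $\mathrm{Reg}_T\le2^{(\log s)^{1-\varepsilon}}(1+\mathrm{Reg}^*_T)$ on all explicit instances of size $s$. This holds even for one agent per round and deterministic utilities.*

### 3.2 Discussion of the guarantees

In both regimes we show that $\mathrm{OPT}=v_\infty$ and that $\Lambda_T\le2^{\mathrm{poly}(M,L)}$ for all $T$. So the constant and logarithmic rates of MSSW are preserved.

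The program gives short certificates of low regret. In the first example of Section 1, for small $\varepsilon$ and $t\ge4$, recommend the best action with probability $1-2/t$ and a uniformly random action otherwise. This rule is feasible, so $\Lambda_T\le4$. Theorem 3.1 then gives regret polylogarithmic in $1/\varepsilon$.

The oracle is efficient for two standard succinct classes, when $f$ is a fixed weighted average of the agents' utilities.

- In graphical games of bounded degree and treewidth, the objective is a sum of local terms, and dynamic programming maximizes it. To split a given pair of states, enumerate an agent and a local profile on which the two states differ.
- In anonymous games with a bounded number of actions, enumerate the histogram of actions and solve an assignment problem. To split a given pair, also enumerate one agent and her action. This covers $n$ drivers choosing among a bounded number of routes.

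In both classes the running time and the factor $C$ are polynomial in the succinct input size, although $|\mathcal A|$ is exponential in $n$.

## 4 Warm-up and tools

Distances between rules are measured by the largest entrywise difference. We fix a BIC rule $x^0$ that does not depend on the state. Any correlated equilibrium of the prior-expected game will do.

### 4.1 Doubling the probability of running a policy

Let $\sigma$ be a policy with $\ell$ rounds, not necessarily BIC, and let $\bar x$ be the average of its $\ell$ rules. A *transcript* of $\sigma$ is a list of $\ell$ joint actions that, given $\theta$, is distributed as in a run of $\sigma$.

**Lemma 4.1.** *Suppose that in any round the principal can issue a default recommendation with rule $y$, using only previously collected data and fresh coins. For every integer $R\ge1$ there is a subroutine of fixed duration $\ell+R(2\ell-1)$ such that:*

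*(a) in each of the first $\ell$ rounds, its rule is a mixture of a rule of $\sigma$, with weight $2^{-R}$, and $y$;*

*(b) in each later round, its rule is a convex combination of $\bar x$ and $y$;*

*(c) it ends with a transcript of $\sigma$.*

*Proof.* Draw $U$ uniformly from $[0,1]$. In the first $\ell$ rounds, run $\sigma$ if $U\le2^{-R}$, and use the default otherwise.

Then, for $m=2^{-R},2^{1-R},\dots,1/2$, run an epoch of $2\ell-1$ rounds. At its start the principal holds a transcript if $U\le m$. Let $I=\{0,\dots,\ell-1\}$.

- If $m<U\le2m$, draw a delay uniformly from $I$ and start a fresh run of $\sigma$ after that many rounds. Use the default before and after the run.
- If $U\le m$, then in round $r$ of the epoch draw $i$ uniformly from $\{1,\dots,\ell\}$. If $r-i\notin I$, recommend the $i$-th entry of the transcript. Otherwise use the default.
- If $U>2m$, use the default.

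Fix $r$ and $i$. If $r-i\in I$, a fresh run is at step $i$ with probability $m/\ell$, and step $i$ is not replayed. If $r-i\notin I$, no fresh run is at step $i$, and this step is replayed with probability $m/\ell$. These events depend only on fresh coins. Given $\theta$ and these coins, both live and recorded runs have the law of $\sigma$. So the rule in round $r$ is $m\bar x+(1-m)y$. After the last epoch a transcript is held for every $U$. ∎

If $\bar x$ and $y$ are BIC, only the first $\ell$ rounds can violate incentives, and only by an amount exponentially small in $R$.

### 4.2 Explorability

For a partition $P$ of $\Theta$, a *$P$-rule* is a rule that is constant on each cell. With deterministic utilities we call every rule *admissible*. With stochastic utilities, a rule is admissible if its support is the same in all states.

Let $E_P(\theta)$ be the set of all $a$ with $x(a\mid\theta)>0$ for some admissible BIC $P$-rule $x$, and put $E_P(V)=\bigcap_{\theta\in V}E_P(\theta)$. These sets contain the support of $x^0$, and they grow when $P$ is refined. With stochastic utilities they do not depend on $\theta$. The next lemma is proved in Appendix A by linear programming.

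**Lemma 4.2.** *There is a number $p=2^{-\mathrm{poly}(M,L)}$ such that the following hold for every partition $P$.*

*(a) Let $S$ be a set of pairs $(a,\theta)$ with $a\in E_P(\theta)$. There is an admissible BIC $P$-rule whose support contains $S$ and whose nonzero entries are at least $p$. We call it a witness for $S$. It is computable in time $\mathrm{poly}(|S|,|\Theta|,M,L)$.*

*(b) The oracle problems can be solved in polynomial time under the extra restriction $a\in E_P(V)$, for any $V$.*

*(c) With deterministic utilities, the set $E_P(V)$ for a cell $V$ is determined by $V$ and the linear span of*
$$H_P=\{\lambda\in\mathbb R^M_{\ge0}:\ \lambda\cdot G(x)\le0\text{ for all }P\text{-rules }x\}.$$

We now refine partitions in *levels*, starting from $P_0=\{\Theta\}$. With deterministic utilities, level $\ell$ chooses, for each cell $V$ of $P_\ell$ for which this is possible, a test $(a,j)$ that splits $V$ and has $a\in E_{P_\ell}(V)$. It divides $V$ according to the values of that test. With stochastic utilities, level $\ell$ chooses one such test for one cell and applies it to all cells. The result is $P_{\ell+1}$.

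We stop when no cell can be split, and call the last partition $P^*$. By Lemma 4.2(b), this takes polynomial time. From now on $E$ denotes $E_{P^*}$. Lemmas 4.4 and 5.3 show that this agrees with Section 3.1. A rule is *valid* if it is a $P^*$-rule and $x(\cdot\mid\theta)$ is supported on $E(\theta)$ for each $\theta$.

**Claim 4.3.** *There are at most $(M+1)h$ levels, and at most $h$ with stochastic utilities.*

*Proof.* The stochastic case follows from the definition of dimension. In the deterministic case, $H_P$ shrinks under refinement, so its span takes at most $M+1$ values. Consider consecutive levels with the same span. By Lemma 4.2(c), a cell left unsplit at one of them stays unsplit at the later ones. Hence a cell split at the last of these levels had an ancestor split at each earlier one. The tests along this chain form a sequence as in the definition of dimension, so there are at most $h$ such levels. ∎

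**Lemma 4.4.** *Every rule of a BIC policy is valid.*

*Proof.* Use induction on the round. Let $\theta,\theta'$ lie in one cell of $P^*$. All earlier recommendations lie in $E(\theta)=E(\theta')$, and none of these actions splits the cell. So the history has the same law in both states, and the current rule is a $P^*$-rule. With stochastic utilities, overlap makes the laws of the history mutually absolutely continuous across all states, so the rule is admissible. Since it is BIC, it is supported on $E$. ∎

### 4.3 The cut inequalities

**Lemma 4.5.** *(a) The average of the first $t$ rules of a BIC policy is feasible for $v_t$.*

*(b) The value $v_\infty$ is the maximum of $F$ over valid BIC rules, and $t(v_\infty-v_t)\le1/p$ for all $t$.*

*Proof.* (a) The average $x$ is BIC and valid. Fix $V$, and stop the policy when it first recommends an action that splits $V$, before it sees the outcome. The stopped process has the same law in all states of $V$.

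For $a$ that splits $V$, let $w(a)$ be the probability of stopping with $a$ within $t$ rounds. For other $a$, let $w(a)$ be the expectation of the fraction of the $t$ rounds spent on $a$, times the indicator of not stopping. Then $\sum_aw(a)=1$. For all $\theta\in V$ we have $x(a\mid\theta)\ge w(a)/t$ in the first case and $x(a\mid\theta)\ge w(a)$ in the second. This gives (1).

(b) Let $x^*$ maximize $F$ over valid BIC rules. If $V$ is a cell of $P^*$, no action of $E(V)$ splits it, so (1) forces a feasible rule to be constant on $V$. Thus $v_t\le F(x^*)$.

Let $x^\circ$ be a witness for all pairs $(a,\theta)$ with $a\in E(\theta)$. For $t\ge1/p$ put $x=(1-\frac1{tp})x^*+\frac1{tp}x^\circ$. If $V$ lies inside a cell, then $x$ is constant on $V$ and (1) holds. Otherwise, the first level that separates $V$ uses an action $a\in E(V)$ that splits $V$. For this action $t\min_{\theta\in V}x(a\mid\theta)\ge1$, so (1) holds again. Hence $v_t\ge F(x^*)-1/(tp)$. For $t<1/p$ the claimed bound is trivial. ∎

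The last two lemmas give $\mathrm{OPT}\le v_\infty$. Once equality is established, Lemma 4.5(a) gives, for every $t\le T$,
$$\mathrm{Reg}^*_T\ \ge\ \mathrm{Reg}^*_t\ \ge\ t\,(v_\infty-v_t).\tag{2}$$
This is the lower bound in Theorems 3.1 and 3.2.

## 5 Instance-optimal regret with deterministic utilities

### 5.1 Rounding the static program

A *tree policy* is given by a rooted tree whose nodes are sets of states, with root $\Theta$. Each internal node $V$ carries a test $(a,j)$ that splits $V$ and has $a\in E(V)$. Its children are the level sets of that test in $V$. Each leaf $V$ carries an action in $E(V)$. The policy walks down the tree, one round per test, and then repeats the action of the leaf.

Such a tree has depth at most $h$ and fewer than $2|\Theta|$ nodes. Its nodes are unions of cells of $P^*$, so all rules of the policy are valid.

For weights $c(a,\theta)$ of arbitrary sign, write $c\cdot x=\sum_{a,\theta}c(a,\theta)x(a\mid\theta)$ and $c(a,V)=\sum_{\theta\in V}c(a,\theta)$.

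**Lemma 5.1.** *Let $t\ge1$ and $\tau=(t+1)h$. For all weights $c$ there is a tree policy with $\tau$ rounds whose average rule $\bar x$ satisfies $c\cdot\bar x\ge c\cdot x$ for every rule $x$ that is supported on $E$ and satisfies (1). If $c(a,\theta)=\psi(\theta)(f(a,\theta)+\lambda\cdot g(a,\theta))$, it can be found in time polynomial in $|\Theta|$, $M$, $L$, $\log t$ and the bit length of $\lambda$.*

*Proof.* *The greedy tree.* At a node $V$, let $\beta_V$ be the maximum of $c(a,V)$ over $a\in E(V)$. If some action of $E(V)$ splits $V$, let $a_V$ maximize $c(a,V)$ among those that do, and put $\alpha_V=c(a_V,V)\le\beta_V$. Split $V$ by a test of $a_V$. If no such action exists, call $V$ *terminal*.

We may stop at any node and repeat an action attaining $\beta_V$. Let $d=d(V)$ be the depth of $V$. The best stopping decisions are given by the recursion
$$W(V)=\max\Big\{(\tau-d)\beta_V,\ \ \alpha_V+\sum_{V'\text{ child of }V}W(V')\Big\},$$
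where terminal nodes have only the first option. The resulting tree policy has $c\cdot\bar x=W(\Theta)/\tau$. It is computable by Lemma 4.2(b).

Fix $x$. It suffices to find *randomized* stopping decisions on this tree with value at least $c\cdot x$.

*Decomposing $x$ along the tree.* Write $|\cdot|$ for the total mass of a nonnegative vector on $\mathcal A$. Put
$$\mu_V(a)=\min_{\theta\in V}x(a\mid\theta),\qquad m_V=\sum_{a\text{ splits }V}\mu_V(a).$$
The vector $\mu_V$ is supported on $E(V)$. For nonterminal $V$ we have $d+1\le h$, and we define
$$\nu_V(a)=\begin{cases}\frac{d+1}{h}\,\mu_V(a)&\text{if }a\text{ splits }V,\\ \mu_V(a)&\text{otherwise.}\end{cases}$$
For terminal $V$ put $\nu_V=\mu_V$. In that case $m_V=0$, so (1) gives $\nu_V=x(\cdot\mid\theta)$ for every $\theta\in V$.

Let $V^-$ be the parent of $V$, with $\nu_{\Theta^-}=0$, and put $\delta_V=\nu_V-\nu_{V^-}$. We have $\mu_V\ge\mu_{V^-}$, and an action that splits $V$ also splits $V^-$. Therefore $\delta_V\ge0$, and $\delta_V(a)\ge\mu_V(a)/h$ whenever $a$ splits $V$. Since $x(\cdot\mid\theta)=\sum_{V\ni\theta}\delta_V$,
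$$c\cdot x=\sum_V\sum_a\delta_V(a)\,c(a,V)\ \le\ \sum_V|\delta_V|\,\beta_V-\sum_{V\text{ nonterminal}}\frac{m_V}{h}\,(\beta_V-\alpha_V).\tag{3}$$

*The stopping probabilities.* Put $r_V=1-|\nu_V|\ge0$, so that $r_{\Theta^-}=1$. Inequality (1) reads $|\mu_V|+(t-1)m_V\ge1$. Hence
$$r_V\le1-|\mu_V|+m_V\le t\,m_V,\qquad r_{V^-}=r_V+|\delta_V|\ge r_V+\frac{m_V}{h}\ge\Big(1+\frac1{th}\Big)r_V.\tag{4}$$
Define $q_V=\tau r_V/(\tau-d-1)$ for nonterminal $V$. Put $q_V=0$ for terminal $V$, and $q_{\Theta^-}=1$. For every node, $q_{V^-}=\tau r_{V^-}/(\tau-d)$. For nonterminal $V$ we have $\tau-d-1\ge th$, so $(\tau-d)/(\tau-d-1)\le1+1/(th)$. Together with (4), this gives $q_V\le q_{V^-}$.

We can therefore stop at random so that, in every state of $V$, the walk reaches $V$ with probability $q_{V^-}$ and continues past it with probability $q_V$. The expected fraction of rounds spent at $V$ is then
$$\frac{q_V+(q_{V^-}-q_V)(\tau-d)}{\tau}=r_{V^-}-r_V=|\delta_V|.$$
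By (4), the expected fraction spent on the test at $V$ is $q_V/\tau\le r_V/(th)\le m_V/h$. So the value of this policy is at least the right side of (3). ∎

**Corollary 5.2.** *In time polynomial in $|\Theta|,M,L,\log t$, one can find a mixture of at most $M+1$ tree policies with $(t+1)h$ rounds whose average rule $\bar x$ is BIC and satisfies $F(\bar x)\ge v_t-1/t$.*

*Proof.* For a number $v$, consider the following system in $\lambda\in\mathbb R^M$:
$$\lambda\ge0,\qquad F(\bar x)+\lambda\cdot G(\bar x)\le v\quad\text{for the average rule }\bar x\text{ of every tree policy with }(t+1)h\text{ rounds}.$$
Run the ellipsoid method (Fact A.2). At a query $\lambda\ge0$, compute the tree policy of Lemma 5.1. Its value $F(\bar x)+\lambda\cdot G(\bar x)$ is at least $v_t$. If the value exceeds $v$, return the violated inequality. Otherwise abort, having certified that $v\ge v_t$.

If the run does not abort, it returns polynomially many inequalities with no common solution $\lambda\ge0$. By Farkas' lemma, some mixture of the corresponding policies has $G\ge0$ and $F>v$.

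The run for $v=-1/t$ cannot abort, and $v_t\le1$. So binary search over multiples of $1/t$ finds a $v\ge v_t-1/t$ whose run does not abort. Maximize $F$ over the mixtures of the returned policies subject to $G\ge0$. A basic optimal solution uses at most $M+1$ of them. ∎

### 5.2 A reserve that cancels small errors

**Lemma 5.3.** *There is a BIC subroutine with one round per level, and an event $Z$ determined by its coins, such that on $Z$ the principal learns the cell of $\theta$ in $P^*$. Moreover, $\rho:=\Pr[Z]\ge(p/2)^{(M+1)h}$.*

*Proof.* We construct events $Z_0\supseteq Z_1\supseteq\cdots$ such that the cell of $P_\ell$ is known on $Z_\ell$. Let $Z_0$ be the sure event. Let $Z_{\ell+1}$ be the intersection of $Z_\ell$ with a fresh coin toss that succeeds with probability $p/2$.

Let $e$ be the $P_\ell$-rule that plays the level-$\ell$ test of the current cell, or plays $x^0$ if that cell has no test. Let $x^\circ$ be a witness, with respect to $P_\ell$, for the support of $e$. The principal uses $e$ on $Z_{\ell+1}$ and $x^0$ outside $Z_\ell$. On $Z_\ell\setminus Z_{\ell+1}$ it uses
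$$y=\frac{x^\circ-(p/2)\,e}{1-p/2}.$$
This is a $P_\ell$-rule with the same support as $x^\circ$, and its nonzero entries are at least $p/2$. The rule of the round is $\Pr[Z_\ell]\,x^\circ+(1-\Pr[Z_\ell])\,x^0$, which is BIC. Take $Z$ to be the last of these events. ∎

We call $Z$ the *reserve*. Playing a witness on $Z$ and $x^0$ elsewhere is BIC. So every action of $E(\theta)$ is indeed explorable in state $\theta$.

**Lemma 5.4.** *Let $0<\gamma\le\rho$. Suppose that in some round the principal's rule conditional on the complement of $Z$ is a known valid rule $x'$, within distance $\gamma p/2$ of a valid BIC rule $x$. Then the principal can play on $Z$ so that the rule of the round is BIC and has reward at least $F(x)-\gamma$.*

*Proof.* Let $x^\circ$ be a witness for the union of the supports of $x$ and $x'$. On $Z$, use the $P^*$-rule $y$ defined by
$$\rho\,y=(\rho-\gamma)\,x+\gamma\,x^\circ+(1-\rho)(x-x').$$
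Its entries sum to one in each state. They vanish outside the support of $x^\circ$ and are at least $\gamma p/2$ on that support. The rule of the round is $\rho y+(1-\rho)x'=(1-\gamma)x+\gamma x^\circ$. ∎

### 5.3 Reaching the benchmark exactly

We will apply Corollary 5.2 with $t=1,2,4,\dots$. The next lemma lets us stop after polynomially many values of $t$. The *leaf rule* of a tree policy maps each state to the action of its leaf.

**Lemma 5.5.** *There is an integer $J=\mathrm{poly}(M,L)$ with the following property. Let $w$ be the weights of the mixture in Corollary 5.2 for $t=2^J$, and let $y_k$ be the leaf rules of its trees. Then one can compute a probability vector $w'\le2w$ such that $x^*=\sum_kw'_ky_k$ is BIC and $F(x^*)=v_\infty$.*

*Proof.* Write $y_z=\sum_kz_ky_k$ for a probability vector $z$. Consider the polytope of pairs $(z,e)$ with $e\in[0,1]$ such that
$$G(y_z)\ge-e\,\mathbf 1,\qquad F(y_z)\ge v_\infty-e.$$
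By Lemma 4.5(b) and Fact A.1, $v_\infty$ has denominator at most $2^{\mathrm{poly}(M,L)}$. By Fact A.1 again, every vertex of the polytope has $e=0$ or $e\ge2^{-B}$. Here $B=\mathrm{poly}(M,L)$ does not depend on $t$ or on the trees. Choose $J$ so that $e_0:=3/(p2^J)\le2^{-B-1}$.

Tests occupy at most a $1/t$ fraction of the rounds. Hence $G(y_w)\ge-(2/t)\mathbf 1$, and $F(y_w)\ge v_t-2/t\ge v_\infty-e_0$ by Lemma 4.5(b). So $(w,e_0)$ lies in the polytope.

Write this point as a convex combination of vertices. The vertices with $e=0$ have total weight at least $1/2$. Their normalized average gives a vector $w'\le2w$ with $G(y_{w'})\ge0$ and $F(y_{w'})\ge v_\infty$. Equality holds in the latter because $y_{w'}$ is valid. A linear program finds such a vector. ∎

### 5.4 Putting it together: proof of Theorem 3.1

For $0\le j\le J$, let $t_j=2^j$. Let $\sigma_j$ be the mixture of Corollary 5.2 for $t_j$, and let $\bar x_j$ be its average rule. Put $\bar x_{-1}=x^0$.

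We modify $\sigma_J$ so that it first runs a tree drawn from $w'$ and then a tree drawn from $2w-w'$. This doubles its length and leaves its average rule unchanged. Set
$$\gamma=\min(\rho,2^{-J}),\qquad R=\lceil\log_2(4/(\gamma p))\rceil.$$
Then $R=\mathrm{poly}(h,M,L)$. The policy $\pi$ is as follows.

1. **Set-up.** Build the reserve $Z$ by Lemma 5.3.
2. **Stages $j=0,\dots,J$.** Outside $Z$, apply Lemma 4.1 to $\sigma_j$. The default is a uniformly random entry of the transcript of $\sigma_{j-1}$, or a draw from $x^0$ if $j=0$. Its rule is $\bar x_{j-1}$. On $Z$, apply Lemma 5.4 in each round.
3. **Exploitation.** Outside $Z$, repeat forever the leaf action of the first tree in the transcript of $\sigma_J$. On $Z$, play $x^*$.

**Incentives.** The schedule is fixed in advance. By Lemma 4.1, in each round of stage $j$ the rule outside $Z$ is valid and lies within $2^{-R}\le\gamma p/4$ of a convex combination of $\bar x_j$ and $\bar x_{j-1}$. That combination is BIC, so Lemma 5.4 applies. During exploitation the rule is $x^*$. Thus $\pi$ is BIC. Since $F(x^*)=v_\infty$, we get $\mathrm{OPT}=v_\infty$, and (2) gives $\Lambda_T\le\mathrm{Reg}^*_T$.

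**Regret.** The set-up costs at most $(M+1)h$, and exploitation costs nothing. For $j\ge1$, stage $j-1$ lasts at least $t_j$ rounds. So every stage $j$ that begins by round $T$ has $t_j\le T$.

For such a stage, both $\bar x_j$ and $\bar x_{j-1}$ have reward at least $v_\infty-2(1+\Lambda_T)/t_j$. Also $\gamma\le1/t_j$. Each round of the stage therefore has regret at most $3(1+\Lambda_T)/t_j$. The stage has at most $(2R+1)\cdot2(t_j+1)h\le12Rh\,t_j$ rounds. In total,
$$\mathrm{Reg}_T(\pi)\ \le\ (M+1)h+36\,(J+1)\,R\,h\,(1+\Lambda_T).\tag{5}$$

**Running time.** There are polynomially many trees, each of polynomial size. A transcript is stored as $O(h)$ blocks of repeated actions. The rules needed in Lemma 5.4 are mixtures of the rules of these trees and $x^0$, with weights determined by the round number. They have polynomial support and can be computed exactly, as can their witnesses. ∎

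## 6 Instance-optimal regret with stochastic utilities

We now use the stochastic definitions of $P^*$ and $E$ from Section 4.2. Lemma 5.1, Corollary 5.2 and Lemma 5.5 are statements about trees with error-free tests, and they hold unchanged. It remains to run these trees under noise and keep the incentives exact.

### 6.1 Noisy tests and exact implementation

Fix $\varepsilon\le1/(4h)$ and put $N=\lceil2\zeta^{-2}\ln(2/\varepsilon)\rceil$. To perform a test $(a,j)$ on a set $V$, recommend $a$ for $N$ rounds. Replace each realized $j$-th utility by a Bernoulli variable with that value as its mean. Round the empirical mean to the nearest value of $u_j(a,\cdot)$ on $V$.

If $\theta\in V$, Hoeffding's inequality bounds the probability of a wrong outcome by $2e^{-N\zeta^2/2}\le\varepsilon$. In every state, the law of the outcome depends only on $u_j(a,\theta)$. It is given by binomial sums that can be computed exactly.

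**Lemma 6.1.** *Suppose that the tests defining $P_\ell$ have been performed, each on the set $\Theta$. Then the principal can implement exactly any admissible $P_\ell$-rule $y$ whose nonzero entries are at least $4h\varepsilon$.*

*Proof.* Estimate the cell of $\theta$ as the one consistent with all outcomes, or as a fixed cell if there is none. Let $Q(V,V')$ be the probability of the estimate $V'$ when $\theta\in V$. This stochastic matrix is well defined and exactly computable.

There are at most $h$ tests, so $\|Q-I\|\le2h\varepsilon\le1/2$ in the maximum row-sum norm. Hence $\|Q^{-1}-I\|\le4h\varepsilon$. For each $a$, define the vector $z(a\mid\cdot)=Q^{-1}y(a\mid\cdot)$, indexed by cells.

By admissibility, $y(a\mid\cdot)$ is either zero or has all entries in $[4h\varepsilon,1]$. In both cases $z(a\mid\cdot)\ge0$. Also $\sum_az(a\mid\cdot)=Q^{-1}\mathbf 1=\mathbf 1$. Drawing the recommendation from $z$ at the estimated cell yields the rule $Qz=y$. ∎

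The rules $y$ in Lemmas 5.3 and 5.4 have the same support as a witness, so they are admissible. Their nonzero entries are at least $p/2$ and $\gamma p/2$, respectively. The rule $e$ in Lemma 5.3 is now a fixed action and requires no estimate. Therefore both lemmas remain true whenever $8h\varepsilon\le\gamma p$. Each level now takes $N$ rounds, and Lemma 6.1 replaces knowledge of the cell.

### 6.2 Putting it together: proof of Theorem 3.2

Take $J,\gamma,R$ and the policies $\sigma_j$ as in Section 5.4. Put
$$\gamma'=\min(\gamma,1/T),\qquad\varepsilon=\frac{\gamma'p}{8h}.$$
Then $N\le\mathrm{poly}(h,M,L)\cdot\zeta^{-2}\log T$. Stretch every round of each $\sigma_j$ into $N$ rounds, performing its tests as above, and run the policy of Section 5.4.

The set $E$ does not depend on the state, so a tree recommends only actions in $E$ even after a wrong outcome. The laws of all outcomes are constant on the cells of $P^*$. Hence the rules of the noisy trees are valid. They can be computed exactly by multiplying probabilities along the paths of each tree. By a union bound, they lie within $h\varepsilon$ of the corresponding error-free rules.

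In stage $j$, the rule outside $Z$ is therefore within $2^{-R}+h\varepsilon\le\gamma p/2$ of a convex combination of $\bar x_j$ and $\bar x_{j-1}$. Lemma 5.4 applies with parameter $\gamma$.

During exploitation, the rule outside $Z$ is within $h\varepsilon\le\gamma'p/2$ of $x^*$. Here we apply Lemma 5.4 with parameter $\gamma'$, instead of playing $x^*$ on $Z$. The policy is then BIC in every round, including those after $T$, and it earns at least $v_\infty-1/T$ in each round of exploitation.

Since $T$ was arbitrary, $\mathrm{OPT}=v_\infty$, and (2) gives the lower bound. The set-up and the stages are $N$ times longer than before, and exploitation contributes at most $1$ to the regret. So the regret is at most $1$ plus $N$ times the right side of (5). ∎

**Remark 6.2.** Overlap was used only in Lemma 4.4. The policy is BIC for any noise on $[0,1]^{n+1}$, and the same bound holds on its regret relative to $v_\infty$, computed with the sets $E$ of this section.

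This value is at least the benchmark that MSSW use for stochastic utilities, namely the best per-round reward of a policy whose incentive constraints hold with margin $\delta>0$. To see this, follow the induction in Lemma 4.4. The current rule $x$ of such a policy is a $P^*$-rule with $G_{i,b,b'}(x)\ge\delta\Pr[a_i=b]$. Its prior average $\hat x$ satisfies $G_{i,b,b'}(\hat x)\ge-\Pr[a_i=b]$. So $(x+\delta\hat x)/(1+\delta)$ is admissible and BIC, and $x$ is valid. Thus, for arbitrary noise, one policy competes with all margins $\delta>0$ at once.

## 7 Conclusions and open questions

Up to a polynomial factor, the cost of incentivizing exploration with deterministic utilities is determined by three things: the explorable actions, the time-averaged incentive constraints, and the cut inequalities. Imposing incentives in every round adds only a polynomial overhead, and the computation reduces to a one-shot problem.

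Several questions remain. We have not optimized the polynomial, and its degree is high. For stochastic utilities, $\Lambda_T$ does not measure the statistical difficulty of a test, so removing the factor $\zeta^{-2}\log T$ from the comparison with $\mathrm{Reg}^*_T$ calls for a finer program. Finally, our running time is polynomial in the number of states, although the regret ratio need not be. Efficient policies for succinctly described priors, and a counterpart for continuous priors, are open.

## Appendix A. Linear programming: proof of Lemma 4.2

**Fact A.1.** *Consider a product of simplices cut by $m$ homogeneous inequalities whose coefficients lie in $[-1,1]$ and are multiples of $1/D'$. The coordinates of each vertex have a common denominator at most $(2mD')^{2m}$.*

*Proof.* At a vertex, the number of nonzero coordinates exceeds the number of simplices by at most $m$. So at most $2m$ coordinates are fractional. They solve a nonsingular integer system of order at most $2m$ whose matrix entries are bounded by $D'$. Apply Cramer's rule. ∎

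**Fact A.2** (Grötschel, Lovász and Schrijver, 1988, Chapter 6). *Suppose that a polyhedron is given by a separation oracle whose inequalities have bounded encoding length. In time polynomial in this bound, the dimension and the length of the objective, one can:*

*(i) find a point of the polyhedron, or polynomially many returned inequalities with no common solution;*

*(ii) optimize a linear function and find a basic optimal solution of the dual program;*

*(iii) find a point in the relative interior.*

*Proof of Lemma 4.2.* (a) Consider the polytope of BIC $P$-rules supported on $E_P$, admissible or not. Its constraints have coefficients $g(a,V)=\sum_{\theta\in V}\psi(\theta)g(a,\theta)$, which are multiples of $1/D^2$. For each pair with $a\in E_P(\theta)$, choose a vertex that is positive on that pair. Average these at most $2^{M+L}$ vertices. By Fact A.1, the result $x^\dagger$ has support exactly $E_P$, and its nonzero entries are at least some $p_0=2^{-\mathrm{poly}(M,L)}$. We take $1/p_0$ to be an integer.

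Put $\eta=0$ for deterministic utilities and $\eta=p_0/2$ for stochastic utilities. For a $P$-rule $z$, let $\hat z$ be its prior average and let $z^\eta=(1-\eta)z+\eta\hat z$. Let $K$ be the polytope of $P$-rules $z$ with $G(z^\eta)\ge0$. Its constraint coefficients are
$$g_\eta(a,V)=(1-\eta)\,g(a,V)+\eta\,\psi(V)\,g(a,\Theta).$$
We claim that
$$a\in E_P(\theta)\iff z(a\mid\theta)>0\ \text{ for some }z\in K.\tag{6}$$
If $z\in K$, then $z^\eta$ is admissible and BIC, which gives one direction. For the other, $z=(x^\dagger-\eta\hat x^\dagger)/(1-\eta)$ is a rule with support $E_P$, and $z^\eta=x^\dagger$.

We may assume that $S$ is nonempty. For each pair in $S$, take a vertex of $K$ that maximizes the corresponding coordinate, and let $z$ be the average of these vertices. Then $z^\eta$ is admissible and BIC, and its support contains $S$. By Fact A.1 and the bounds $|S|\le2^{M+L}$ and $\psi\ge2^{-L}$, its nonzero entries are at least some $p=2^{-\mathrm{poly}(M,L)}$.

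The duals of these programs have $M+|P|$ variables. To separate their constraints, check the objective's column directly, and use the oracle to maximize $\lambda\cdot g_\eta(a,V)$ for each cell $V$. Fact A.2(ii) then gives the vertices. With $P=\{\Theta\}$, it also gives $x^0$.

(b) Take the zero objective on $K$. The set of optimal dual solutions is the cone
$$\Big\{(\lambda,\xi):\ \lambda\ge0,\quad \lambda\cdot g_\eta(a,V)\le\xi_V\ \text{ for all }a\text{ and all cells }V,\quad\sum_V\xi_V\le0\Big\}.$$
By strict complementarity (Goldman and Tucker, 1956), a primal variable is positive in some optimal solution exactly when its dual inequality is tight in all optimal dual solutions. By (6), for a cell $V$, we have $a\in E_P(V)$ exactly when the inequality for $(a,V)$ is tight on the whole cone.

Compute a relative interior point by Fact A.2(iii). Its slack $\phi_V(a)=\xi_V-\lambda\cdot g_\eta(a,V)$ is nonnegative and vanishes exactly on $E_P(V)$. The slacks have a common denominator of polynomial length. To restrict an oracle call to $E_P(V')$ for any set $V'$, subtract from the objective a sufficiently large multiple of $\sum_{V\cap V'\ne\emptyset}\phi_V(a)$. Up to a constant, this is again an oracle objective of polynomial length. If the returned action has positive slack, the restricted problem is infeasible.

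(c) Here $\eta=0$, and $H_P$ is the projection of the cone onto $\lambda$. Since $x^0\in K$, complementary slackness gives $\xi_V=\sum_bx^0(b)\,\lambda\cdot g(b,V)$ throughout the cone. So $a\in E_P(V)$ exactly when $g(a,V)-\sum_bx^0(b)g(b,V)$ is orthogonal to $H_P$. ∎

## Appendix B. Computational lower bound: proof of Theorem 3.3

In *Minimum Monotone Satisfying Assignment*, one is given a formula with AND and OR gates and seeks a satisfying assignment with the fewest true variables. Dinur and Safra (2004) prove that, for every $\varepsilon'>0$, it is NP-hard to approximate this problem within $2^{(\log s')^{1-\varepsilon'}}$, where $s'$ is the size of the formula.

Take a formula with $m\ge1$ gates and optimum $k\ge1$. Create one *item* for each gate, and a chain of $m$ items for each variable, the last of which represents the variable. Introduce *inferences* $S\to v$ as follows.

- The first item of a chain follows from $\emptyset$, and each later item follows from its predecessor.
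- An AND gate follows from the set of its inputs.
- An OR gate follows from any one of its inputs.

The shortest derivation of the output gate has length $d^*\le mk+m\le2mk$. A derivation of length $d$ yields a satisfying assignment with at most $d/m$ true variables.

The states are the items, together with one further state $\theta_0$. The state $\theta_0$ has probability $1/2$, and the items are equally likely. The single agent has the following actions.

| Action | Agent's utility | Principal's reward |
|---|---|---|
| default | $1$ | $0$ |
| inference $S\to v$ | $0$ if $\theta\in S$, otherwise $1$ | $1/2$ if $\theta=v$, otherwise $0$ |
| target | $0$ if $\theta$ is the output gate, otherwise $1$ | $1$ |

Because of the default action, a policy is BIC exactly when it never recommends an action in a state where that action has utility $0$.

Consider the policy that follows a shortest derivation. Each inference either identifies the state or rules out the item it derives, so this policy is BIC. After at most $d^*$ rounds it either knows the state or can play the target. From then on it earns the largest reward permitted in each state. So $\mathrm{OPT}$ is the expectation of that reward, and $\mathrm{Reg}^*_T\le d^*$.

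Conversely, run any BIC policy in state $\theta_0$. We claim that the inferences it plays before the first target form a derivation of the output gate. Otherwise, consider the first action played that has utility $0$ at some item $v$ not yet derived. No earlier action has $v$ as a premise or as a conclusion, so the observations so far are the same in state $v$. The policy would then recommend this action in state $v$ with positive probability, which contradicts BIC.

Let $X$ be the number of rounds before the first target in state $\theta_0$. In this state each of these rounds earns $0$ instead of $1$. Hence $\mathrm{Reg}_T\ge\frac12\,\mathbb E[\min(T,X)]$.

Suppose that an algorithm guarantees $\mathrm{Reg}_T\le C(1+\mathrm{Reg}^*_T)$ with $C=2^{(\log s)^{1-\varepsilon}}$. Then $\mathbb E[\min(T,X)]\le4Cd^*$. Let $T$ be $\lceil16C\rceil$ times the number of items, so that $T>8Cd^*$, and simulate the algorithm in state $\theta_0$. By Markov's inequality, $X\le8Cd^*$ with probability at least $1/2$. In that case we obtain a satisfying assignment with at most $16Ck$ true variables.

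The simulation takes polynomial time. Since $s$ is polynomial in $s'$, we have $16C\le2^{(\log s')^{1-\varepsilon/2}}$ for large $s'$. Therefore $\mathrm{NP}\subseteq\mathrm{BPP}$. ∎
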